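# Cohomology Stacks of Relative Completions without Stratification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kantor showed that the Galois cohomology of the relative completion of an étale fundamental group becomes a rigid-analytic stack after stratification. We give a short proof of this theorem, and the proof shows that no stratification is needed. If a profinite group satisfying Mazur's condition $\Phi_p$ acts continuously on any linear algebraic group over $\mathbb Q_p$, then the continuous cocycles form a rigid space, and the cohomology stack is its quotient by the algebraic group. The argument uses only the basic theory of affinoid algebras and algebraic groups. We also shorten the proof that path torsors lie in Kantor's Selmer stacks.

## 1. Introduction

The Chabauty–Kim method sends integral points to a Galois cohomology set, and it draws its strength from the geometry of that set. For unipotent fundamental groups this geometry was supplied by Kim [Kim]. Kantor's thesis [K] moves the method to relative completions, which have a reductive quotient as well as a unipotent radical. Its main structural theorem says that their cohomology stacks are *strat-representable*: they can be cut into pieces, each of which is a rigid-analytic stack.

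In this note we reprove that theorem by writing down an atlas. Readers who know [K] can go straight to Lemma 3.3 and Section 4, which contain the whole construction.

### 1.1 From Selmer varieties to cohomology stacks

Let $N$ be an extension of a reductive group $S$ by a unipotent group, with an action of a Galois group $G$. Following Kim, Kantor builds $H^1(G,N)$ one layer at a time.

1. The bottom layer $H^1(G,S)$ is compared with Wang-Erickson's moduli stack of representations [WE], by way of a non-abelian exact sequence.
2. For each layer of the lower central series, Pottharst's finiteness theorem [Po] makes the twisted groups $H^1$ and $H^2$ into coherent sheaves over the previous stack.
3. These sheaves and the stabilizer groups need not be flat. One therefore passes to flattening stratifications and forms quotients by flat groups.

We treat all of $N$ at once. The action of $G$ on $N$ is conjugation inside some $GL_m$, so a cocycle is a representation of $G$ satisfying some closed conditions. Such a representation is congruent to $1$ modulo $p$ on an open subgroup $H$. Modulo each power of $p$, the representations of $H$ with this property all factor through one finite group, and so they form an affinoid. None of the three steps above is used.

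### 1.2 Main results

A profinite group *satisfies $\Phi_p$* if each of its open subgroups has only finitely many continuous homomorphisms to $\mathbb F_p$.

**Theorem A** (Theorem 4.1). *Let $G$ be a profinite group satisfying $\Phi_p$, acting continuously on a linear algebraic group $N$ over $\mathbb Q_p$. The functor of continuous cocycles is represented by a rigid space $Z$, and $H^1(G,N)=[Z/N^{an}]$ is a rigid-analytic stack.*

Now let $F$ be a number field, $\Sigma$ a finite set of places, and $v\notin\Sigma$ a place above $p$. Let $T$ be a finite set of places containing $\Sigma$ and the places above $p$ and $\infty$. Let $\pi\colon\mathcal Y\to\mathcal X$ be a smooth proper morphism over $\mathcal O_{F,\Sigma}$, with generic fiber $Y\to X$. As in [K, §3.3.4], $\mathcal X$ is the complement of a relative normal crossings divisor in a smooth proper scheme. We take $X$ geometrically connected and fix $b\in\mathcal X(\mathcal O_{F,\Sigma})$.

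Put $\mathcal L=R^q\pi_*\mathbb Q_p$. Let $S$ be its geometric monodromy group, and let $\mathcal G$ be the completion of $\pi_1(\bar X,b)$ relative to $\mathcal L$.

**Corollary** (Corollary 4.4). *Let $G$ be $G_{F_v}$ or $G_{F,T}$. Then $\mathcal G$ is the limit of a tower of $G$-equivariant quotients of finite type, and $H^1(G,N)$ is a rigid-analytic stack for every such quotient $N$. In particular, the pro-stack $H^1(G,\mathcal G)$ is strat-representable, with all stratifications trivial.*

This contains the representability theorem of [K, §1.2.1]. Its abstract form [K, Theorem 4.0.1] is contained in Corollary 4.3.

*Remark.* The abstract statement in [K] does not list the hypotheses that $G$ satisfies $\Phi_p$ and that the groups in the tower have finite type. Both enter its proof through Pottharst's theorem. That theorem concerns modules of finite rank, and its cohomological finiteness hypothesis implies $\Phi_p$ by Shapiro's lemma. Neither hypothesis can be dropped (Remark 4.5).

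For completeness we also prove the other theorem displayed in [K, §1.2.1].

**Theorem B** (Theorem 5.4). *There are stacks $H^1_{f,\mathbf r}(G_{F,T},\mathcal G)$ and $H^1_{f,\mathbf r}(G_{F_v},\mathcal G)$ of crystalline torsors of type $\mathbf r$. Suppose that $S$ is semisimple and simply connected and, as in Kantor's proof, that Olsson's comparison theorem applies at the places above $p$. Then path torsors define maps from $\mathcal X(\mathcal O_{F,\Sigma})$ and $\mathcal X(\mathcal O_{F_v})$ to these stacks, compatible with restriction. Here $\mathbf r$ is the type of the stalks of $\mathcal L$, and it involves only finitely many residual pseudorepresentations.*

For Theorem B we rely, as Kantor does, on the theorems of Olsson and Kneser. The savings there are more modest: we do without the Adams spectral sequence, Faltings' finiteness lemma, and the moduli of crystalline representations.

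### 1.3 Related results

Corwin and Zehavi [CZ] record strat-representability as the known result for these cohomology stacks. They work in the fiber over the neutral class of $H^1(G,S)$, where they prove algebraicity. They also point out that the lower central quotients of $\mathcal G$ need not have finite type, and they construct a cofinal system of quotients that do. Proposition 2.1 is the étale part of that result. Our proof of it follows the circle of ideas on locally finite Galois actions in Petrov's papers [P1, P2].

The closest precedent for Theorem A is due to António [A], who treats $N=GL_m$ with trivial action and $G$ topologically finitely generated. The idea of covering the space of representations by congruence conditions on open subgroups appears there. He builds his charts from free profinite groups. A reduction from $\Phi_p$ to finite generation is available in related problems [C, Lemma 3.8], [PQ]. Lemma 4.2 makes both devices unnecessary. It adapts the construction of deformation rings from generic matrices on finite quotients [dSL].

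The substitution $c\mapsto c\phi$, which turns cocycles into representations, is classical, and Kantor uses it for $S$ [K, §5.1]. Our observation is that it applies to the whole of $N$. Presenting a cohomology stack as a quotient of a space of cocycles is also the usual practice for Langlands parameters; see for example [Z].

### 1.4 Future work

We do not prove that the Selmer stacks of Theorem B are representable or algebraizable, questions which [K] also leaves open. Nor do we discuss the de Rham realization. Theorem A does turn the first question into one about a subfunctor of the single rigid space $Z$.

### 1.5 Notation

Affinoid algebras are over $\mathbb Q_p$, carry their Banach topology, and need not be reduced. A *model* of an affinoid algebra $A$ is an open bounded subring $A_0$. We use the following basic facts [BGR].

- A model is $p$-adically complete, and its topology is the $p$-adic one. Every bounded subring lies in a model.
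- The filtered union of all models is the ring $A^\circ$ of power-bounded elements. These are the functions of absolute value at most $1$ at every point of $\operatorname{Spm}A$.
- Affinoid algebras are Noetherian, so any family of functions on a rigid space cuts out a closed subspace.
- Rigid spaces can be glued along admissible opens.

If $N$ is an affine $\mathbb Q_p$-scheme, then $N(A)$ has the coarsest topology for which all regular functions $N(A)\to A$ are continuous. If $N$ has finite type, then $N^{an}(\operatorname{Spm}A)=N(A)$.

## 2. The Relative Completion

In this section $G$ is the absolute Galois group of $F$ or of $F_v$. The basepoint gives a continuous action of $G$ on $\Pi=\pi_1(\bar X,b)$, and the stalk $L=\mathcal L_b$ is a representation of $\Pi\rtimes G$. The group $\Pi$ is topologically finitely generated, by comparison with the topological fundamental group. Put
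$$W_n=\bigoplus_{0\le i,j\le n}L^{\otimes i}\otimes(L^\vee)^{\otimes j}.$$

Call a continuous finite-dimensional representation of $\Pi$ *relatively unipotent* if each of its composition factors is a subquotient of some $W_n$. By definition, $\mathcal G$ is the Tannakian group of these representations. It is an extension of $S$ by a pro-unipotent group. The image of $\Pi$ is Zariski dense in $\mathcal G$, and $\mathcal O(\mathcal G)$ is the ring of matrix coefficients of relatively unipotent representations, viewed as functions on $\Pi$. The group $G$ acts on this ring by $(gf)(\gamma)=f({}^{g^{-1}}\gamma)$.

**Proposition 2.1.** *The ring $\mathcal O(\mathcal G)$ is the union of an increasing sequence of finite-dimensional continuous representations of $G$. Consequently, $G$ acts continuously on every $G$-equivariant quotient of $\mathcal G$, and $\mathcal G$ is the limit of a tower*
$$\cdots\to N_2\to N_1\to N_0=S$$
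*of such quotients, each of finite type.*

*Proof.* Let $I_n$ be the annihilator of $W_n$ in the abstract group algebra $\mathbb Q_p[\Pi]$. It is $G$-stable, because $W_n$ is a representation of $\Pi\rtimes G$. Let $C_n\subset\mathcal O(\mathcal G)$ be the space of functions whose linear extension vanishes on $I_n^n$. The $C_n$ are $G$-stable and increasing. They exhaust $\mathcal O(\mathcal G)$, since any relatively unipotent representation is killed by $I_n^n$ for large $n$.

Choose a finitely generated dense subgroup $\Gamma\subset\Pi$, and put $R=\mathbb Q_p[\Gamma]$ and $J=I_n\cap R$. Then $C_n$ embeds in the dual of $R/J^n$. We check that $R/J^n$ is finite-dimensional.

Choose a finite-dimensional subspace $M\ni1$ with $M+J=R$. Let $s$ run over a finite set of algebra generators of $R$ that includes $1$, and let $J'$ be the left ideal generated by $J\cap\sum_s sM$. Then $M+J'$ contains $1$ and is stable under left multiplication by each $s$, so it equals $R$. Hence $J=(J\cap M)+J'=J'$ is a finitely generated left ideal. Products of $k$ of its generators generate $J^k$, so each $J^k/J^{k+1}$ is a finite module over the finite-dimensional algebra $R/J$.

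Thus $C_n$ is finite-dimensional. Evaluations at elements $\gamma\in\Pi$ span its dual, and $g\mapsto f({}^{g^{-1}}\gamma)$ is continuous. So $G$ acts continuously on $C_n$.

Finally, for $n\ge1$ let $\mathcal O(N_n)$ be the smallest Hopf subalgebra containing $C_n$ and $\mathcal O(S)$. It is $G$-stable. It is also finitely generated, since a finite-dimensional subspace generates a finite-dimensional subcoalgebra. ∎

To speak of $H^1(G_{F,T},\mathcal G)$ presupposes that $G_F$ acts through $G_{F,T}$. We verify this in Proposition 5.1.

## 3. Cohomology Stacks and Conjugation Actions

Let a profinite group $G$ act by automorphisms on an affine group scheme $N$ over $\mathbb Q_p$. The action is *continuous* if $G\times N(A)\to N(A)$ is continuous for every affinoid algebra $A$.

**Definition 3.1** ([K, Chapter 3]). Let $Z^1(G,N(A))$ be the set of continuous maps $c\colon G\to N(A)$ with $c(gh)=c(g)\,{}^gc(h)$. An element $n\in N(A)$ sends $c$ to the cocycle $g\mapsto n^{-1}c(g)\,{}^gn$. The *cohomology stack* $H^1(G,N)$ is the stackification, for the Tate topology, of the quotient groupoids $Z^1(G,N(A))/N(A)$.

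Equivalently, $H^1(G,N)$ classifies locally trivial right $N$-torsors with a compatible continuous action of $G$. A local section $\gamma$ of such a torsor gives the cocycle $g\mapsto\gamma^{-1}\,{}^g\gamma$.

**Definition 3.2** ([K, Appendices C and D.4]). A stack for the Tate topology is a *rigid-analytic stack* if its diagonal is representable and it receives a smooth, locally essentially surjective morphism from a rigid space.

A tower of stacks $F_n\to\cdots\to F_0$ is *strat-representable* if $F_0$ is a rigid-analytic stack and, when $n>0$, the following holds. Every affinoid over $F_0$ has a finite stratification by locally closed subspaces, over each of which the shorter tower $F_n\to\cdots\to F_1$ pulls back to a strat-representable one. An infinite tower is *(pro-)strat-representable* if all of its truncations are strat-representable.

Our diagonals will be representable by rigid spaces, which is a little more than [K] requires. Rigid-analytic stacks are closed under fibered products. Any tower of them is therefore strat-representable, using trivial stratifications.

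The next lemma says that every continuous action is a "liftable conjugation action" in the sense of [K, §5.1].

**Lemma 3.3.** *Let $G$ act continuously on a linear algebraic group $N$. There are a closed embedding $N\subset GL_m$ and a continuous homomorphism $\phi\colon G\to GL_m(\mathbb Q_p)$ such that ${}^gn=\phi(g)\,n\,\phi(g)^{-1}$.*

*Proof.* Let $N$ and $G$ act on $\mathcal O(N)$ by $(nf)(x)=f(xn)$ and $(gf)(x)=f({}^{g^{-1}}x)$. As operators, $g\circ n\circ g^{-1}={}^gn$.

We first show that every $G$-orbit spans a finite-dimensional continuous representation. Give $\mathcal O(N)$ the topology of pointwise convergence at points over finite extensions of $\mathbb Q_p$. Each orbit map $g\mapsto gf$ is then continuous. The topology is Hausdorff because $N$ is reduced, so finite-dimensional subspaces are closed and carry their usual topology. Countably many such subspaces cover $\mathcal O(N)$. By Baire's theorem, some nonempty open subset of $G$ sends $f$ into one of them. Finitely many left translates of this subset cover $G$, which proves the claim.

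We may therefore choose a finite-dimensional $G$-stable subspace that generates the algebra $\mathcal O(N)$. Let $V$ be the $N$-subrepresentation it generates. Then $V$ is finite-dimensional, and it is $G$-stable because $G$ normalizes $N$. The identity $f(n)=(nf)(1)$ shows that every $f\in V$ is a matrix coefficient of $V$. Hence $N\to GL(V)$ is a closed embedding. Take $\phi$ to be the action of $G$ on $V$. ∎

## 4. Representability

We come to the main theorem.

**Theorem 4.1.** *Let $G$ be a profinite group satisfying $\Phi_p$, acting continuously on a linear algebraic group $N$ over $\mathbb Q_p$. The functor $A\mapsto Z^1(G,N(A))$ is represented by a rigid space $Z$, and $H^1(G,N)=[Z/N^{an}]$ is a rigid-analytic stack with atlas $Z$.*

The condition $\Phi_p$ enters only through the following lemma.

**Lemma 4.2.** *Let $H$ be a profinite group satisfying $\Phi_p$. The functor*
$$A\mapsto\operatorname{Hom}_{cts}\bigl(H,\,1+pM_m(A^\circ)\bigr)$$
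*is represented by an affinoid space $D_H$.*

*Proof.* Let $R$ be a $p$-adically complete ring, for instance one in which $p$ is nilpotent. Write $K(R)$ for the set $M_m(R)$, with its $p$-adic topology and the group law
$$X*Y=X+Y+pXY.$$
The identity is $0$, and the inverse of $X$ is $-X(1+pX)^{-1}$. If $R$ has no $p$-torsion, then $X\mapsto1+pX$ identifies $K(R)$ with $1+pM_m(R)$. The subsets $p^nM_m(R)$ are open normal subgroups of $K(R)$, and their successive quotients are $\mathbb F_p$-vector spaces.

Put $H_0=H$, and let $H_{n+1}$ be the intersection of the kernels of all continuous homomorphisms $H_n\to\mathbb F_p$. Each $H_n$ is normal in $H$, and it is open by $\Phi_p$. By induction on $n$, every continuous homomorphism $H\to K(R)$ sends $H_n$ into $p^nM_m(R)$. In particular, if $p^nR=0$, the homomorphism factors through the finite group $H/H_n$.

It follows that on $\mathbb Z/p^n$-algebras the functor $R\mapsto\operatorname{Hom}_{cts}(H,K(R))$ is represented by a finitely generated algebra $B_n$. Its generators are the entries of matrices $X_h$ for $h\in H/H_n$, and its relations are $X_{hh'}=X_h*X_{h'}$. Comparing functors gives $B_{n+1}/p^n=B_n$.

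Lift a finite set of generators of $B_1$ compatibly to all the $B_n$. The lifts generate each $B_n$, because $p$ is nilpotent there. Thus
$$B_n=\mathbb Z_p\langle t_1,\dots,t_d\rangle/\mathfrak a_n,\qquad \mathfrak a_n=\mathfrak a_{n+1}+(p^n).$$
By successive approximation, $\mathfrak a=\bigcap_n\mathfrak a_n$ satisfies $\mathfrak a+(p^n)=\mathfrak a_n$. So $B=\mathbb Z_p\langle t_1,\dots,t_d\rangle/\mathfrak a$ has $B/p^n=B_n$. For every model $A_0$ of an affinoid algebra $A$, we obtain
$$\operatorname{Hom}(B,A_0)=\varprojlim_n\operatorname{Hom}_{cts}\bigl(H,K(A_0/p^n)\bigr)=\operatorname{Hom}_{cts}\bigl(H,1+pM_m(A_0)\bigr).$$

Now take the union over all models. On the left we get $\operatorname{Hom}(B[1/p],A)$, since a map of affinoid algebras sends $B$ to a bounded subring. On the right we get $\operatorname{Hom}_{cts}(H,1+pM_m(A^\circ))$, since $H$ is compact and the groups $1+pM_m(A_0)$ form a filtered open cover of $1+pM_m(A^\circ)$. These identifications are natural in $A$, so $D_H=\operatorname{Spm}B[1/p]$ represents the functor. ∎

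*Proof of Theorem 4.1.* Choose $N\subset GL_m$ and $\phi$ as in Lemma 3.3. The substitution $\rho(g)=c(g)\phi(g)$ identifies $Z^1(G,N(A))$ with the set of continuous maps $\rho\colon G\to GL_m(A)$ such that
$$\rho(gg')=\rho(g)\rho(g')\quad\text{and}\quad\rho(g)\phi(g)^{-1}\in N(A)\qquad\text{for all }g,g'\in G.\tag{$*$}$$
The action of $n\in N(A)$ becomes $\rho\mapsto n^{-1}\rho\,n$.

*The charts.* For an open subgroup $H\subset G$, let $Z_H$ be the subfunctor of those $\rho$ with $\rho(H)\subset1+pM_m(A^\circ)$. Choose representatives $g_0=1,g_1,\dots,g_r$ for $G/H$. An $A$-point $(\sigma,y_1,\dots,y_r)$ of $D_H\times(GL_m^{an})^r$ defines a continuous map
$$\rho\colon G\to GL_m(A),\qquad\rho(g_ih)=y_i\,\sigma(h),$$
where $y_0=1$. Every element of $Z_H(A)$ arises from exactly one such point. For fixed $g$, the entries of $\rho(g)$ are analytic functions on $D_H\times(GL_m^{an})^r$. The conditions $(*)$ therefore cut out a closed subspace, and this subspace represents $Z_H$.

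*Gluing.* Suppose $H'\subset H$. Then $Z_H$ is the locus in $Z_{H'}$ where the entries of $(\rho(h)-1)/p$ have absolute value at most $1$, for $h$ in a finite set of representatives of $H/H'$. This is an admissible open. So the $Z_H$ form a filtered system of open immersions, and they glue to a rigid space $Z$ which they cover admissibly.

By quasi-compactness, a map from an affinoid to $Z$ lands in a single $Z_H$. On the other hand, every continuous $\rho$ satisfying $(*)$ belongs to some $Z_H(A)$, because $1+pM_m(A^\circ)$ is an open subgroup of $GL_m(A)$. Hence
$$Z(A)=\bigcup_HZ_H(A)=Z^1(G,N(A)).$$

*The quotient.* By Definition 3.1, we now have $H^1(G,N)=[Z/N^{an}]$, and the map $Z\to H^1(G,N)$ is locally essentially surjective. Let $\rho,\rho'\in Z(A)$. The isomorphisms from $\rho$ to $\rho'$ are represented by the closed subspace of $N^{an}\times\operatorname{Spm}A$ on which $\rho(g)n=n\rho'(g)$ for all $g$. The fiber of $Z\to H^1(G,N)$ over $\rho$ is $N^{an}\times\operatorname{Spm}A$, which is smooth over $\operatorname{Spm}A$.

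Arbitrary objects of $H^1(G,N)$ come from $Z$ on the members of an admissible affinoid covering, and the spaces just described glue over such a covering. So the diagonal is representable by rigid spaces, and $Z$ is a smooth atlas. ∎

Both forms of Kantor's theorem follow at once.

**Corollary 4.3.** *Let $G$ satisfy $\Phi_p$ and act continuously on a tower $\cdots\to N_1\to N_0=S$ of linear algebraic groups. Then $\{H^1(G,N_i)\}$ is a tower of rigid-analytic stacks. Its restriction to any strat-representable substack of $H^1(G,S)$ is pro-strat-representable.*

*Proof.* The first claim is Theorem 4.1. For any rigid-analytic stack $\mathcal W$ over $H^1(G,S)$, the fibered products $\mathcal W\times_{H^1(G,S)}H^1(G,N_i)$ are then rigid-analytic stacks as well. Apply this to each stratum of the given substack. ∎

**Corollary 4.4.** *Let $G$ be $G_{F_v}$ or $G_{F,T}$. For every $G$-equivariant quotient $N$ of $\mathcal G$ of finite type, $H^1(G,N)$ is a rigid-analytic stack. In particular, the tower $\{H^1(G,N_i)\}$ attached to $\mathcal G=\varprojlim N_i$ is pro-strat-representable, with all stratifications trivial.*

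*Proof.* A $p$-adic field has finitely many extensions of each degree. By Hermite–Minkowski, the same holds for extensions of a number field unramified outside a finite set. So $G$ satisfies $\Phi_p$, and Proposition 2.1 allows us to apply Theorem 4.1. ∎

This covers every lower central quotient of $\mathcal G$ that has finite type.

*Remark 4.5.* The two finiteness hypotheses are needed even for strat-representability. Take $S=1$, so that the base of the tower is a point and there is nothing to stratify. Let $G=\prod_{\mathbb N}\mathbb Z_p$ act trivially on $\mathbb G_a$, or let $G=\mathbb Z_p$ act trivially on $\prod_{\mathbb N}\mathbb G_a$. In both cases the first-order deformations of the trivial torsor form an infinite-dimensional vector space. This cannot happen on a rigid-analytic stack.

## 5. Applications to Path Torsors

We return to the setting of Section 1.2. Let $x$ be a point of $X$ over $F$ or over a completion of $F$, and choose a profinite path $\gamma$ from $b$ to $x$ on $\bar X$. Then
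$$c_x(g)=\gamma^{-1}\,{}^g\gamma$$
is a continuous cocycle with values in $\Pi$. Its image in $\mathcal G(\mathbb Q_p)$, which we also call $c_x$, represents the path torsor $P_{b,x}$.

### 5.1 Ramification

We need a standard base change theorem. Let $O$ be a strictly henselian discrete valuation ring of characteristic zero in which $p$ is invertible. Let $\mathcal X_O$ be the complement of a relative normal crossings divisor in a smooth proper $O$-scheme. Then any finite locally constant sheaf of $p$-power order on $\mathcal X_O$ has the same cohomology as its restriction to the geometric generic fiber [Ka, 4.7.1]. Tameness along the divisor is automatic, by Abhyankar's lemma; see also [SGA1, Exposé XIII].

**Proposition 5.1.** *The action of $G_F$ on $\mathcal G$ factors through $G_{F,T}$. So does the cocycle $c_x\colon G_F\to\mathcal G(\mathbb Q_p)$, for every $x\in\mathcal X(\mathcal O_{F,\Sigma})$.*

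*Proof.* Let $I\subset G_F$ be an inertia group at a place outside $T$. Let $O\subset\bar F^I$ be the corresponding strict henselization, and put $\Pi_O=\pi_1(\mathcal X_O,b)$. Since $\mathcal X_O$ is normal and connected, the map $\Pi\rtimes I\to\Pi_O$ is surjective.

The sections $g\mapsto g$ and $g\mapsto c_x(g)g$ of $\Pi\rtimes I\to I$ come from $b$ and $x$. These points extend over the simply connected scheme $\operatorname{Spec}O$, so both sections become trivial in $\Pi_O$. Hence $\Pi\to\Pi_O$ is surjective, is $I$-invariant, and kills $c_x(I)$.

Since $\Pi$ is Zariski dense in $\mathcal G$, it now suffices to show that every relatively unipotent representation factors through $\Pi_O$. This holds for $L$, because $\mathcal L$ is lisse on $\mathcal X_O$. It then holds for all subquotients of the $W_n$. Finally, it passes to extensions, because $H^1(\Pi_O,E)\to H^1(\Pi,E)$ is bijective for every continuous $\mathbb Q_p$-representation $E$ of $\Pi_O$. To see this, apply the base change theorem to the quotients $\Lambda/p^n$ of a stable lattice $\Lambda\subset E$, pass to the limit, and invert $p$. ∎

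### 5.2 Selmer stacks

Let $N$ be $\mathcal G$ or one of the quotients $N_i$ of Proposition 2.1. Write $\phi_x$ for the Galois action on $\mathcal L_x$. A cocycle $c\in Z^1(G,N(A))$ has an image $\bar c$ with values in $S(A)$. It therefore defines a family of representations $L_c=L\otimes A$, on which $g$ acts by $\bar c(g)\phi_b(g)$.

**Definition 5.2** ([K, §3.3.2 and Definition 7.0.2]). A cocycle $c$ is *crystalline* at $w\mid p$ if its restriction to $G_{F_w}$ becomes a coboundary in $N(A\widehat\otimes B_{crys})$.

A *type* $\mathbf r$ consists of $p$-adic Hodge types at the relevant places above $p$, a set of residual pseudorepresentations and, in the global case, a Frobenius weight. A cocycle has type $\mathbf r$ if all the fibers of $L_c$ at closed points do.

Consider the cocycles of type $\mathbf r$ that are crystalline at $v$, in the local case, or at all $w\mid p$, in the global case. These conditions are stable under base change and under the action of $N(A)$. Stackifying gives a substack $H^1_{f,\mathbf r}(G,N)\subset H^1(G,N)$, the *Selmer stack*.

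The input from $p$-adic Hodge theory is the following.

**Theorem 5.3** (Olsson [O, Theorem 1.11]). *Let $W$ be the ring of Witt vectors of a finite field of characteristic $p$. Let $\mathcal X/W$ be the complement of a relative normal crossings divisor in a smooth proper scheme. Let $\mathcal L$ be a $\mathbb Q_p$-local system on the generic fiber, associated to a filtered log $F$-isocrystal with unipotent local monodromy, and suppose that both have reductive monodromy groups. Then for $b,x\in\mathcal X(W)$, the ring $\mathcal O(P_{b,x})$ is a union of finite-dimensional crystalline representations.*

Kantor invokes this theorem at every place above $p$ [K, §3.3.4], although his introduction does not repeat its hypotheses. We use only its conclusion:

> **(Cr)** Every place $w\mid p$ lies outside $\Sigma$, and for all $x\in\mathcal X(\mathcal O_{F_w})$ the ring $\mathcal O(P_{b,x})$ is a union of finite-dimensional crystalline representations of $G_{F_w}$.

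Our argument thus applies wherever the comparison theorem does.

**Theorem 5.4.** *Assume* (Cr), *and suppose that $S$ is semisimple and simply connected. There are global and local types, with the Hodge type of $\mathcal L_b$, finitely many residual pseudorepresentations, and global weight $q$, for which $x\mapsto P_{b,x}$ gives a commutative diagram*
$$\begin{array}{ccc}
\mathcal X(\mathcal O_{F,\Sigma})&\longrightarrow&\mathcal X(\mathcal O_{F_v})\\
\downarrow&&\downarrow\\
H^1_{f,\mathbf r}(G_{F,T},\mathcal G)(\mathbb Q_p)&\xrightarrow{\ res\ }&H^1_{f,\mathbf r}(G_{F_v},\mathcal G)(\mathbb Q_p).
\end{array}$$
*The same holds with any $N_i$ in place of $\mathcal G$.*

*Proof.* By Proposition 5.1, a global point $x$ gives a cocycle of $G_{F,T}$. Its restriction to $G_{F_v}$ is the cocycle of $x$ viewed as a local point. It remains to check the two conditions of Definition 5.2.

*The type.* On stalks we have ${}^g\gamma=\phi_x(g)\gamma\phi_b(g)^{-1}$. So $\gamma$ identifies $L_{c_x}$ with $\mathcal L_x=H^q(\bar Y_x,\mathbb Q_p)$. For global $x$, this representation is pure of weight $q$ outside $T$ [D2, 3.3.9]. By the de Rham comparison theorem [F], its Hodge type is given by the Hodge numbers of $Y_x$, and these do not depend on $x$ [D1, 5.5].

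Its residual pseudorepresentation comes from a continuous homomorphism $G\to GL_{\dim L}(\mathbb F_p)$. There are only finitely many of these, by the finiteness statements in the proof of Corollary 4.4. We let the global and local types list the residual pseudorepresentations that occur at global and local points, respectively. The global list restricts into the local one, so $res$ is defined.

*Crystallinity.* Fix $w\mid p$. Let $K_0$ be the maximal unramified subfield of $F_w$, and write $B=B_{crys}$. Let $P_i$ be the pushout of $P_{b,x}$ to $N_i$. By (Cr), the subrings $\mathcal O(P_i)\subset\mathcal O(P_{b,x})$ and $\mathcal O(N_i)\subset\mathcal O(P_{b,b})$ are unions of crystalline representations. Applying the tensor functor $D_{crys}$, we get a group $N_i'$ over $K_0$, an $N_i'$-torsor $P_i'$, and equivariant isomorphisms
$$N_i'\otimes_{K_0}B\simeq N_i\otimes_{\mathbb Q_p}B,\qquad P_i'\otimes_{K_0}B\simeq P_i\otimes_{\mathbb Q_p}B,$$
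all compatible as $i$ varies.

Extending scalars to the fraction field of $B$ shows that $N_0'$ is semisimple and simply connected. It also shows that each map $N_{i+1}'\to N_i'$ is surjective with unipotent kernel.

Kneser's theorem [Kn] says that torsors under semisimple simply connected groups over $p$-adic fields are trivial. So $P_0'$ has a $K_0$-point. Torsors under unipotent groups over a field of characteristic zero are trivial too, so this point lifts successively to every $P_i'$.

The lifts give a $G_{F_w}$-fixed point $y\in P_{b,x}(B)$. Write $\gamma=yn$ with $n\in\mathcal G(B)$. Then $c_x(g)=n^{-1}\,{}^gn$ for all $g\in G_{F_w}$, so $c_x$ is crystalline at $w$. The statement for $N_i$ follows by pushing out. ∎
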